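\documentclass[oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Aff}{\operatorname{Aff}}

\title{Non-realizable Demushkin groups of uncountable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bar-On and Nikolov asked whether every Demushkin group $G$ of uncountable rank with $s(G)=0$, and with suitable invariants if $p=2$, is a maximal pro-$p$ Galois group. We show that a negative answer is consistent with ZFC, simultaneously for all primes and all the invariants in their question. The counterexamples start at rank $\aleph_4$, and rank $\aleph_3$ suffices when $q(G)\ne p$. We also show, in ZFC, that $2^\mu$ Demushkin groups of each uncountable rank $\mu$ are absolute Galois groups.
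\end{abstract}

\section*{Introduction}

Let $G$ be a pro-$p$ group of any rank, and put $H^i(G)=H^i(G,\F_p)$. One calls $G$ a \textit{Demushkin} group when
\begin{enumerate}
\item $H^2(G)\cong\F_p$, and
\item the cup product on $H^1(G)$ has trivial radical.
\end{enumerate}
Call $G$ \textit{realizable} if it is isomorphic to the maximal pro-$p$ quotient $G_F(p)$ of the absolute Galois group of a field $F$ containing a primitive $p$-th root of unity. A Demushkin group which is an absolute Galois group is realizable.

An infinite Demushkin group has four classical invariants. The torsion of its abelianization gives $q(G)$, a power of $p$ or $0$. The action on its dualizing module gives a character $\chi$, and hence the group $\Img(\chi)$. The invariant $s(G)$ is $0$ exactly when this module is $\mathbb Q_p/\Z_p$. Finally, for $p=2$ the cup product has a type $t(G)\in\{-1,0,1\}$.

In finite rank the groups were classified by Demushkin, Serre and Labute, see \cite{La67}. A recent preprint of Pstr\k{a}gowski \cite{Ps} shows that the realizable ones of finite rank at least $3$ all come from $p$-adic fields. Rank $\aleph_0$ was studied by Labute \cite{La66}. Min\'a\v{c} and Ware \cite{MW91,MW92} proved that in this rank realizability depends only on the invariants: the condition is $s(G)=0$, together with a restriction on $(t(G),\Img(\chi))$ when $p=2$.

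Uncountable rank was introduced by Bar-On and Nikolov \cite{BN}. For each $\mu>\aleph_0$ they found $2^\mu$ Demushkin groups of rank $\mu$ sharing the same invariants, and one absolute Galois group with these invariants. They asked whether the criterion of Min\'a\v{c} and Ware remains valid. Later Bar-On and Efrat \cite{BE} showed that every skew-symmetric bilinear map over $\F_p$ embeds in the cup product of a field.

Our main result is that the criterion can fail for every choice of the invariants.

\begin{thm}\label{main}
Assume GCH and let $\lambda\ge\aleph_4$. There is a cardinal preserving forcing extension in which the following holds. For every prime $p$, every infinite finitely generated Demushkin pro-$p$ group $H$ and every cardinal $\mu$ with $\aleph_4\le\mu\le\lambda$, there is a Demushkin pro-$p$ group $G$ of rank $\mu$ such that:
\begin{enumerate}
\item $s(G)=0$, and $G$ has the same invariants $q$, $t$ and $\Img(\chi)$ as $H$.
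\item $G$ is not realizable. In particular, $G$ is not an absolute Galois group.
\end{enumerate}
\end{thm}

\begin{thm}\label{small}
For the groups $H$ with $q(H)\neq p$, Theorem \ref{main} holds with $\aleph_3$ in place of $\aleph_4$.
\end{thm}

All the invariants appearing in the question of \cite{BN} are those of a group $H$ defined by $x_1^q[x_1,x_2]$ or, for $p=2$, by one of
\[
x_1^{2+2^f}[x_1,x_2],\qquad x_1^2[x_1,x_2]x_3^{2^f}[x_3,x_4],\qquad x_1^2x_2^{2^f}[x_2,x_3].
\]
Since GCH is consistent relative to ZFC, we obtain:

\begin{cor}
If ZFC is consistent, then it does not prove a positive answer to the question of Bar-On and Nikolov, even for one prime and one choice of the invariants.
\end{cor}

These are consistency results. We do not construct a counterexample in ZFC alone, and we do not prove that a positive answer is consistent. In the other direction, the realization theorem of \cite{BN} can be strengthened with no extra hypothesis.

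\begin{thm}\label{count}
Let $p$ be a prime, let $q\ne2$ be a power of $p$ or $0$, and let $\mu>\aleph_0$. There are $2^\mu$ pairwise nonisomorphic Demushkin pro-$p$ groups $G$ of rank $\mu$ with $q(G)=q$ which are absolute Galois groups.
\end{thm}

The first section collects the Galois theory we need. In the second we define $G$ by a relator whose cup product is generic for infinite conditions, and whose next layer is generic for finite conditions. The third section proves Theorems \ref{main} and \ref{small}. Roughly, if $G=G_F(p)$, then the Steinberg relations force the Kummer classes of differences $x_i-x_j$ to involve generators which cannot be predicted from $x_i$ or from $x_j$ alone. The next layer of the relator cannot accommodate such generators. Theorem \ref{count} is proved in the last section.

Set theoretic constructions of bilinear spaces have a long history, see \cite{SS}. Obstructions which appear only at a higher $\aleph_n$ are familiar from Wehrung's solution of the congruence lattice problem \cite{We}. The forcing tools we use, such as $\Delta$-systems and isomorphic copies of conditions, are standard \cite{Ku}.

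\section*{Theoretical background}

Let $F$ be a field containing a primitive $p$-th root of unity $\zeta_p$, and let $\bar F$ be a separable closure. For $x\in F^\times$ we write $(x)\in H^1(G_F)=H^1(G_F(p))$ for the Kummer character. We use the following known facts.
\begin{itemize}
\item The inflation $H^2(G_F(p))\to H^2(G_F)$ is injective.
\item $(x)\cup(1-x)=0$ and $(x)\cup(-x)=0$. If $F$ contains the $p^2$-th roots of unity, the same holds with coefficients $\Z/p^2$.
\item $(x)$ lifts to a homomorphism into $\Z/p^2$ if and only if $(x)\cup(\zeta_p)=0$.
\item The cup product induces an isomorphism $K_2(F)/p\cong H^2(G_F)$ \cite{MS}.
\item Let $G=S/\langle r^S\rangle$ be a minimal presentation of an infinite Demushkin group, and let $\chi:G\to\Z_p^\times$ be a homomorphism. If every continuous crossed homomorphism $S\to\Z_p(\chi)$ vanishes on $r$, then $s(G)=0$ and $\chi$ is the character of $G$. In finite rank the character of $G$ has this property \cite{La66,La67,BN}.
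\end{itemize}

We also need a relation of degree three. Let $\Aff$ be the group of maps $k\mapsto uk+b$ of $\Z/p^2$ with $u\equiv1\pmod p$. It acts on $M=\F_p[\Z/p^2]$ by permuting the basis, and it preserves the powers of the augmentation ideal $\mm$. Put
\[
U=(M/\mm^3)\rtimes\Aff,\qquad Z=\mm^2/\mm^3 .
\]
Then $U$ is a finite $p$-group and $Z$ is central of order $p$. Let $U^0\le U$ be the subgroup where $u=1$. Define characters $\rho_1,\rho_2:U\to\F_p$ by letting $\rho_1$ be $b\bmod p$ and $\rho_2$ the augmentation.

Write $\epsilon=[1]-[0]\in\mm$. Translation by $b$ acts on $M$ as $(1+\epsilon)^b$. It follows that $U/Z$ is a central extension of $\F_p\times\Aff$ by $\mm/\mm^2$, with cocycle $\rho_1\cup\rho_2$. It also follows that for $u_1,u_2,u_3\in U^0$ with $\rho_1(u_1)=0$,
\begin{equation}\label{triple}
[[u_1,u_2],u_3]=\pm\rho_2(u_1)\rho_1(u_2)\rho_1(u_3)\,\epsilon^2\in Z .
\end{equation}

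Let $R$ be a normal domain over $F$, and let $z$ and $1-z$ be units of $R$. We say that a homomorphism $\psi:\pi_1(R)\to U$ is \textit{attached to} $z$ if $\rho_1\psi=(z)$, $\rho_2\psi=(1-z)$, and $\psi(g)\in U^0$ whenever $g$ fixes the $p^2$-th roots of unity.

Such a homomorphism $\psi_z$ always exists. Indeed, $\pi_1(R)$ acts through $M\rtimes\Aff$ on the geometric fiber of the \'etale cover $y^{p^2}=z$, $w^p=1-y$, and the product of $1-y$ over all the roots $y$ is $1-z$. This is the usual construction behind the vanishing of the Massey product $\langle (z),(z),(1-z)\rangle$, compare \cite{Sha}.

The next lemma is a Galois form of the classical five term relation. It says that when $z$ is a cross ratio, $\psi_z$ is determined modulo $Z$ by data which involve only three points at a time.

\begin{lem}\label{five}
Let $J$ be a linearly ordered set and let $x_i\in F$, $i\in J$, be distinct. There are a finite $p$-group $\Gamma$, homomorphisms $h_T:G_F\to\Gamma$ for the $3$-subsets $T\subseteq J$, and maps $\Phi_o:\Gamma^4\to U/Z$ for the $24$ order types $o$ of a quadruple, with the following property. If $(i,i',j,k)$ are distinct indices of order type $o$, then some $\psi:G_F\to U$ attached to
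\[
z=\frac{(x_j-x_i)(x_k-x_{i'})}{(x_k-x_i)(x_j-x_{i'})}
\]
is congruent modulo $Z$ to $\Phi_o(h_{T_1},\dots,h_{T_4})$. Here $T_1,\dots,T_4$ are the $3$-subsets of $\{i,i',j,k\}$ in lexicographic order.
\end{lem}

\begin{proof}
For $m=3,4$ let $R_m$ be $F[y_1,\dots,y_m]$ with all differences $y_a-y_b$ inverted. Let $\tilde R_m\supseteq\bar F$ be its universal \'etale cover, with Galois group $\Pi_m$. Choose $p^2$-th roots $t_{ab}\in\tilde R_m$ of $y_a-y_b$ for $a<b$, and $\bar t_{ij}\in\bar F$ of $x_i-x_j$ for $i<j$. Let $\Pi_m'\le\Pi_m$ be the subgroup fixing $\bar F$ and all the $t_{ab}$.

The $y_a-y_b$ are independent modulo $p$-th powers in $\bar F(y_1,\dots,y_m)$. Hence for $i_1<\dots<i_m$ there is an $\bar F$-algebra map $\tilde R_m\to\bar F$ with $y_a\mapsto x_{i_a}$ and $t_{ab}\mapsto\bar t_{i_ai_b}$. It defines a section $G_F\to\Pi_m$, which we call \textit{adapted}. Two adapted sections for the same indices are conjugate under $\Pi'_m$.

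Let $F'/F$ be a finite Galois $p$-extension containing the $p^3$-th roots of unity. By a \textit{ratio} we mean an element $(y_a-y_c)/(y_b-y_c)$ with $a,b,c$ distinct. Let $h:\Pi_3\to\Gamma$ be the quotient which records the action on $F'$, the action on the $t_{ab}$, and $\psi_f\bmod Z$ for the six ratios $f$. Each $\psi_f\bmod Z$ maps $\Pi_3'$ into $\mm/\mm^2$, so $h(\Pi'_3)$ is central. Thus the composite of $h$ with an adapted section depends only on the triple $T$. This composite is $h_T$.

The four order preserving inclusions $R_3\to R_4$ extend to $\bar F$-algebra maps $\tilde R_3\to\tilde R_4$ which respect the chosen roots. They give four maps $\Pi_4\to\Pi_3$, which send adapted sections to adapted sections. Let $\Gamma_4\le\Gamma^4$ be the resulting quotient of $\Pi_4$. It is enough to show that, for $F'$ large, $\psi_z\bmod Z$ factors through $\Gamma_4$ for every cross ratio $z$ of $y_1,\dots,y_4$.

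Both $z$ and $1-z$ are, up to sign, Laurent monomials in the $y_a-y_b$. So the image of $\psi_z$ in $\F_p\times\Aff$ factors through $\Gamma_4$. Put $\{f\}=(f)\cup(1-f)\in H^2(\Gamma_4)$. By construction $\{f\}=0$ for every ratio $f$.

Write $z=g/f$, with $f=(y_j-y_{i'})/(y_k-y_{i'})$ and $g=(y_j-y_i)/(y_k-y_i)$. Bilinearity and skew-symmetry give the five term identity (see \cite{Su})
\[
\{f\}-\{g\}+\{g/f\}-\Big\{\frac{1-f^{-1}}{1-g^{-1}}\Big\}+\Big\{\frac{1-f}{1-g}\Big\}=0 .
\]
The last two arguments are the ratios $(y_j-y_i)/(y_j-y_{i'})$ and $(y_k-y_i)/(y_k-y_{i'})$. Hence $\{z\}=0$.

Therefore the $\mm/\mm^2$-coordinate of $\psi_z$ differs from a function on $\Gamma_4$ by a character $\Pi_4\to\F_p$. Since $R_4$ is factorial, this is the Kummer character of a unit, and a unit is a constant times a Laurent monomial in the $y_a-y_b$. Adjoining to $F'$ the $p$-th roots of these finitely many constants completes the proof.
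\end{proof}

\section*{Generic Demushkin groups of uncountable rank}

We prove Theorems \ref{main} and \ref{small} together. Assume GCH. Put $n=3$ for the first theorem and $n=2$ for the second, and let
\[
\theta=\aleph_{n-2},\qquad \lambda\ge\theta^{+3}=\aleph_{n+1},\qquad \Omega=\lambda\times\{1,2\}.
\]
Let $\cA$ be the set of skew-symmetric integer matrices $a$ whose rows and columns are indexed by a set $D(a)\subseteq\Omega$ of size at most $\theta$. Let $\cC$ be the set of finite partial functions $\Omega^n\to\Z$. Both are ordered by extension. The \textit{support} of $c\in\cC$ is the set of points of $\Omega$ occurring in its domain. Any family of at most $\theta$ matrices which agree on the overlaps of their index sets has a common extension, and its remaining entries may be chosen freely, subject to skew-symmetry.

We force with $\cA\times\cC$. Decreasing sequences of length at most $\theta$ in $\cA$ have lower bounds, and $\cA$ has the $\theta^{++}$-chain condition by the $\Delta$-system lemma. The poset $\cC$ is ccc in every extension. So cardinals are preserved. Denote the generic objects by $\alpha:\Omega^2\to\Z$ and $\gamma:\Omega^n\to\Z$.

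Fix $p$, $H$, and $\mu$ with $\theta^{+3}\le\mu\le\lambda$. If $n=2$, assume $q(H)\neq p$, that is, $p^2\mid q(H)$. By \cite{La67}, $H$ has a minimal presentation on a finite set $B$ whose relator $r_0$ is a finite word. In the extension, let $S$ be the free pro-$p$ group on the set $B\cup\{g_\xi:\xi\in\mu\times\{1,2\}\}$ converging to $1$. For an $n$-tuple $\tau$ of such indices put
\[
r_{(\xi,\eta)}=[g_\xi,g_\eta]^p\quad(n=2),\qquad r_{(\xi,\eta,\zeta)}=[[g_\xi,g_\eta],g_\zeta]\quad(n=3).
\]
We define
\[
G=S/\langle r^S\rangle,\qquad r=r_0\prod_{\xi<\eta}[g_\xi,g_\eta]^{\alpha(\xi,\eta)}\prod_\tau r_\tau^{\gamma(\tau)} .
\]
All orders here are lexicographic. The products converge, since almost all factors die in any finite quotient.

A continuous homomorphism $v$ from $G$ to a finite group is given by its values on the generators, almost all of which are trivial. So it is coded by an object of the ground model. We write $v(\xi)$ for $v(g_\xi)$, and call the finite set of $\xi$ with $v(\xi)$ nontrivial the \textit{support} of $v$.

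For $v,w\in H^1(G)$ and a matrix $a$ defined on their supports, put $a(v,w)=\sum a(\xi,\eta)v(\xi)w(\eta)\in\F_p$. Let $\langle v,w\rangle_H$ be the cup product in $H$ of the restrictions of $v$ and $w$ to $B$. Finally, for $i<\mu$ put $\pi_iv=(v(i,1),v(i,2))\in\F_p^2$.

\begin{prop}\label{invariants}
$G$ is a Demushkin group of rank $\mu$ with $s(G)=0$, and it has the same invariants $q$, $t$ and $\Img(\chi)$ as $H$.
\end{prop}

\begin{proof}
With suitable identifications of the second cohomology groups with $\F_p$, the cup product of $G$ is $\langle v,w\rangle_H+\alpha(v,w)$. Let $v$ have nonempty support, and let $a\in\cA$ be defined on that support. As $\mu>\theta$, we can add to $a$ a new index from $\mu\times\{1,2\}$ which pairs nontrivially with $v$. By genericity the cup product is nondegenerate.

Adding a nondegenerate alternate summand does not change $t$, and $G^{ab}=H^{ab}\times\Z_p^\mu$ gives $q(G)=q(H)$. Extend the character of $H$ by $\chi(g_\xi)=1$. A crossed homomorphism $S\to\Z_p(\chi)$ vanishes on $r_0$, and it is a homomorphism on the closed subgroup generated by the $g_\xi$. Hence it vanishes on $r$, which gives the remaining assertions.
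\end{proof}

We now describe what a realization of $G$ would provide.

\begin{prop}\label{data}
Suppose $G=G_F(p)$ with $\zeta_p\in F$. There are a set $J\subseteq\mu$ of size $\theta^{+3}$ and distinct $x_i\in F\setminus\{0,1\}$, $i\in J$, such that the characters
\[
u_i^1=(x_i),\qquad u_i^2=(1-x_i),\qquad v_{ij}=v_{ji}=(x_i-x_j)\quad(i<j)
\]
have the following properties.
\begin{enumerate}
\item[(S1)] $\pi_iu_i^1,\pi_iu_i^2$ is a basis of $\F_p^2$.
\item[(S2)] $\alpha(u_i^l-u_j^l,\,v_{ij}-u_j^l)=0$ for $i\ne j$ and $l=1,2$.
\item[(S3)] For $i<j<k$,
\[
\alpha(v_{ij},v_{jk})+\alpha(v_{jk},v_{ik})+\alpha(v_{ik},v_{ij})=-\langle v_{ij}-v_{ik},\,v_{jk}-v_{ik}\rangle_H .
\]
\end{enumerate}
Moreover $(-1)$ has empty support, and if $n=2$ then $F$ contains the $p^2$-th roots of unity.
\end{prop}

\begin{proof}
Fix $i<\mu$. If no $x_i$ satisfied (S1), the pairing $\det(\pi_i(x),\pi_i(y))$ would factor through $K_2(F)/p$. By the Merkurjev--Suslin theorem it would be a scalar multiple of the cup product. This is impossible, since it is nonzero and degenerate.

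Supports are finite, so one element of $F$ satisfies (S1) for only finitely many $i$. We may therefore choose $J$ so that the $x_i$ are distinct, and so that the restriction of $u_i^l$ to $B$ does not depend on $i$.

If $v$ vanishes on $B$, then $v\cup(-1)=v\cup v=0$. Hence $(-1)$ has empty support. Now (S2) is the Steinberg relation for $x_i/x_j$ and for $(1-x_i)/(1-x_j)$, and (S3) is the Steinberg relation for $(x_i-x_j)/(x_i-x_k)$.

If $n=2$, every character of $G$ lifts to $\Z/p^2$. So $(\zeta_p)$ lies in the radical of the cup product, and is zero.
\end{proof}

Permuting the three vectors changes the left side of (S3) only by a sign. Of the right side we use only that it is a sum of terms, each involving at most two of the three vectors and not involving $\alpha$.

From now on we assume, for a contradiction, that a condition $(a_0,c_0)$ forces $G$ to be realizable. We fix names for $F$, $J$, $u_i^l$ and $v_{ij}$, and for the following homomorphisms $h_T$, where $T\subseteq J$ and $|T|=n$.
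\begin{itemize}
\item If $n=2$, then $h_{ij}:G\to(\Z/p^2)^2$ is the pair of Kummer characters modulo $p^2$ of $x_i-x_j$ and $x_j-x_i$, where $i<j$.
\item If $n=3$, then $h_T:G\to\Gamma$ is given by Lemma \ref{five}.
\end{itemize}
We use the same symbols for objects and their names, and we give these homomorphisms the trivial value wherever they are undefined.

Let $\Omega_0$ be the finite set of $\xi$ such that $g_\xi$ moves the $p^2$-th roots of unity. We may assume that $(a_0,c_0)$ decides $\Omega_0$, $\Gamma$ and the $\Phi_o$, and that $D(a_0)$ contains $\Omega_0$ and the support of $c_0$.

\begin{lem}\label{seen}
Let $(a,c)$ extend $(a_0,c_0)$. Let $K$ be a set of $n+1$ indices, written $\{i,j,k\}$ or $\{i,i',j,k\}$. Suppose that $(a,c)$ forces $K\subseteq J$ and decides all $v_T$ and $h_T$ with $T\subseteq K$. Let $e\in\Omega\setminus\Omega_0$ lie in the support of $v_{jk}$ and of no other such $v_T$.
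\begin{enumerate}
\item If $n=2$ and $v_{ij}-v_{ik}$ is nonzero at $d\in\Omega$, then $(e,d)\in\operatorname{dom}c$.
\item If $n=3$ and $(v_{ij}-v_{ik})-(v_{i'j}-v_{i'k})$ is nonzero at $d$ and at $d'$, where $d,d'\in\Omega\setminus\Omega_0$, then $(e,d,d')\in\operatorname{dom}c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be the tuple in question. For $n=3$ take $z$ and $\psi$ as in Lemma \ref{five}. We have
\[
1-z=\frac{(x_k-x_j)(x_i-x_{i'})}{(x_k-x_i)(x_j-x_{i'})}.
\]
So $(z)$ is zero at $e$ and nonzero at $d$ and $d'$, while $(1-z)$ is nonzero at $e$. By \eqref{triple}, $\psi(r_\tau)$ is a nontrivial element of $Z$.

For $n=2$ we replace $U$ by the group of unitriangular $3\times3$ matrices over $\Z/p^2$, and $Z$ by its center. Put $z=(x_j-x_i)/(x_k-x_i)$. The Steinberg relation gives $\psi:G\to U$ whose superdiagonal entries are the Kummer characters of $z$ and $1-z$. Modulo $p$, the first is zero at $e$ and nonzero at $d$, and the second is nonzero at $e$. So $\psi([g_e,g_d])$ generates $Z$, and again $\psi(r_\tau)$ is a nontrivial element of $Z$.

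In both cases $(a,c)$ decides $\psi\bmod Z$. Choose in the ground model lifts to $U$ of its values on the generators, lifting $1$ to $1$. They define $\psi':S\to U$, which differs from $\psi$ by a homomorphism $S\to Z$. Such a homomorphism kills $r_\tau$, and it kills $r$ because $|Z|$ divides $q(H)$. So $(a,c)$ forces $\psi'(r)=1$ and $1\neq\psi'(r_\tau)\in Z$.

The element $\psi'(r)$ depends on finitely many entries of $\alpha$ and $\gamma$. If $\tau\notin\operatorname{dom}c$, we can extend the condition to fix all of them except $\gamma(\tau)$. The choices $\gamma(\tau)=0$ and $\gamma(\tau)=1$ then give different values of $\psi'(r)$, a contradiction.
\end{proof}

\section*{Generic Demushkin groups are not realizable}

Our aim is a condition which violates Lemma \ref{seen}. Say that $a\in\cA$ \textit{captures} one of the names $v_T,h_T$ if every $c\in\cC$ supported in $D(a)$ has an extension $c'$, supported in $D(a)$, such that $(a,c')$ decides the name and the value is supported in $D(a)$. In that case an arbitrary $c\in\cC$ can be made to decide the name, together with $a$, by adding only tuples from $D(a)^n$.

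The following is a variant of the usual proof of Easton's lemma. A matrix which is added to another one is first extended by zero.

\begin{lem}\label{capture}
Let $a\in\cA$, and let $E_1,\dots,E_m$ be skew-symmetric integer matrices on $D(a)$. Given at most $\theta$ names, there is $a'\supseteq a$ such that each $a'+E_j$ captures all of them.
\end{lem}

\begin{proof}
Consider one name, one $j$, and one $c$ supported in the index set of the current matrix $b$. Extend $(b+E_j,c)$ to a condition $(b',c')$ which decides the name, with $D(b')$ containing the supports of $c'$ and of the value. Then replace $b$ by $b'-E_j$. In $\theta$ steps we treat all the triples available at the start. Repeat this $\omega$ times and take the union.
\end{proof}

Let $N$ be an elementary submodel of a sufficiently large $H(\Theta)$ which contains the forcing, the families of names and $(a_0,c_0)$. By GCH we may take $N$ of size $\theta^{++}$, with $\theta^{++}\subseteq N$, and closed under sequences of length $\theta^+$.

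Since $J$ has size $\theta^{+3}$, there are $\delta\notin N$ and an extension $(a_*,c_*)$ of $(a_0,c_0)$ which forces $\delta\in J$ and decides $u^1_\delta$ and $u_\delta^2$. We arrange that $D_*=D(a_*)$ contains the supports of $c_*$ and of the $u^l_\delta$. By (S1) it contains $(\delta,1)$ and $(\delta,2)$, and the vectors $\varepsilon_l=\pi_\delta u_\delta^l$ form a basis of $\F_p^2$.

An injection between subsets of $\Omega$ transports matrices, elements of $\cC$, and the codes of homomorphisms in the evident way.

\begin{defn}
Let $D_*\subseteq W\subseteq\Omega$ with $|W|\le\theta^+$. A \textit{copy} of $W$ is a pair $(k,\phi)$, where $\phi:W\to\Omega\cap N$ is injective, fixes $W\cap N$ pointwise and sends $(\delta,l)$ to $(k,l)$, such that:
\begin{enumerate}
\item $(\phi a_*,\phi c_*)$ forces $k\in J$ and $u_k^l=\phi u^l_\delta$ for $l=1,2$.
\item Let $y$ stand for $v$ or $h$, let $T\times\{1,2\}\subseteq W\cap N$, and let $a$, $c$ and $w$ be supported in $W$. If $(a,c)$ forces $y_{T\cup\{\delta\}}=w$, then $(\phi a,\phi c)$ forces $y_{T\cup\{k\}}=\phi w$.
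\end{enumerate}
\end{defn}

Note that $W\cap\phi W=W\cap N$. Note also that if a matrix $a$ with $D(a)\subseteq W$ captures $y_{T\cup\{\delta\}}$, then $\phi a$ captures $y_{T\cup\{k\}}$.

\begin{lem}\label{copies}
Let $W$ be as above and let $Y\subseteq\Omega\cap N$ have size at most $\theta^+$. Then $W$ has a copy $(k,\phi)$ with $\phi(W\setminus N)\cap Y=\emptyset$.
\end{lem}

\begin{proof}
By GCH the definition imposes at most $\theta^+$ requirements on $(k,\phi)$. Enumerate $W\setminus N$ by an ordinal at most $\theta^+$, and in each requirement replace the points of $W\setminus N$ by their positions. The resulting list belongs to $N$, as do $Y$ and $W\cap N$. The index $\delta$ and the enumeration itself satisfy the list and avoid $Y\cup(W\cap N)$. By elementarity there is a solution in $N$. Its range is contained in $N$ because $\theta^+\subseteq N$.
\end{proof}

In what follows $X$ and $Y$ range over the bilinear forms on $\F_p^2$. For $i\ne j$ let $X_{ij}$ be the skew-symmetric matrix whose block $(\{i\}\times\{1,2\})\times(\{j\}\times\{1,2\})$ is the matrix of $X$, with entries in $\{0,\dots,p-1\}$, and which is zero outside this block and its transpose. Thus
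\[
X_{ij}(v,w)=X(\pi_iv,\pi_jw)-X(\pi_iw,\pi_jv).
\]

\begin{defn}
Let $a\supseteq a_*$, and let $W\supseteq D(a)$ have size at most $\theta^+$. A \textit{fan} over $(a,W)$ consists of a matrix $a'\supseteq a$ with index set $D$, called its root, of copies $(i,\phi_i)$ of $W$ for $i$ in a set $I$ of size $\theta^{++}$, and of matrices $a_i$ extending $a'$ and $\phi_ia$. We require:
\begin{enumerate}
\item[(F1)] The \textit{petals} $P_i=D(a_i)\setminus D$ are pairwise disjoint, and $\phi_i(D(a)\setminus N)\subseteq P_i$.
\item[(F2)] $a_i+X_{i\delta}$ captures $v_{i\delta}$ for every $X$.
\item[(F3)] For $i,i'\in I$ there is a bijection $\sigma:D(a_i)\to D(a_{i'})$ which fixes $D$ pointwise, maps $P_i\cap N$ onto $P_{i'}\cap N$, and satisfies $\sigma\phi_i=\phi_{i'}$ on $D(a)$. Moreover, if $c$ and $w$ are supported in $D(a_i)$ and $(a_i+X_{i\delta},c)$ forces $v_{i\delta}=w$, then $(a_{i'}+X_{i'\delta},\sigma c)$ forces $v_{i'\delta}=\sigma w$.
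\end{enumerate}
\end{defn}

\begin{lem}
There is a fan over every such pair $(a,W)$.
\end{lem}

\begin{proof}
By Lemma \ref{copies} we can choose recursively $\theta^{++}$ copies $(i,\phi_i)$ with the sets $\phi_i(W\setminus N)$ pairwise disjoint. The matrices $a$ and $\phi_ia$ agree on their overlap, so Lemma \ref{capture} gives a common extension $a_i$ satisfying (F2).

Since $(\theta^+)^\theta<\theta^{++}$, we may assume that the sets $D(a_i)$ form a $\Delta$-system with kernel $D$. Discarding at most $\theta$ indices gives (F1). There are only $2^\theta=\theta^+$ possibilities for the restriction of $a_i$ to $D$, and for the isomorphism type over $D$ of the structure described in (F3). Hence both are constant on $\theta^{++}$ indices.
\end{proof}

The next proposition is the heart of the proof. It says that changing the four entries of $\alpha$ between $i$ and $\delta$ must change $v_{i\delta}$ at a new point of the root.

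\begin{prop}\label{new}
Take a fan over $(a,W)$ and $i\in I$. Let $c\supseteq c_*\cup\phi_ic_*$ be supported in $D(a_i)$. Suppose that for each $X$ the condition $(a_i+X_{i\delta},c)$ forces $v_{i\delta}=v^X$, where $v^X$ is supported in $D(a_i)$. Then there is $d\in D\setminus D(a)$ such that $X\mapsto v^X(d)$ is not constant.
\end{prop}

\begin{proof}
By a \textit{weight} we mean a family of elements $\omega_X\in\F_p$ with $\sum_X\omega_X=0$. Given a weight, put $\bar X=\sum\omega_XX$ and $\bar v=\sum\omega_Xv^X$.

\medskip
\textit{Step 1. If $\bar X(\,\cdot\,,\pi_\delta\bar v)=0$, then $\bar v$ vanishes on $P_i$.}

Choose $i'\ne i$ in $I$, and $\sigma$ as in (F3). Let $\xi\in P_i\cap N$, and let $E$ be the elementary skew-symmetric matrix with entry $1$ at $(\xi,\sigma\xi)$. The restrictions to $N$ of $(a_i,c)$ and $(a_{i'},\sigma c)$ are compatible, and they belong to $N$. By elementarity they have a common extension $(b,c')\in N$ such that $(b,c')$ forces $v_{ii'}=w^0$ and $(b+E,c')$ forces $v_{ii'}=w^1$, for some $w^0,w^1$. We may assume that $c'$, $w^0$ and $w^1$ are supported in $D(b)$.

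Since $D(b)\subseteq N$, the matrices $b,a_i,a_{i'}$ have a common extension $m$, and $c\cup\sigma c\cup c'$ is a function. For all $X,Y$ and $z\in\{0,1\}$, the matrix
\[
m+X_{i\delta}+Y_{i'\delta}+zE
\]
extends $a_i+X_{i\delta}$, $a_{i'}+Y_{i'\delta}$ and $b+zE$. So (S3) holds for this matrix and the three vectors $v^X$, $\sigma v^Y$, $w^z$.

Multiply this identity by $\omega_X\omega_Y$, sum over $X$ and $Y$, and subtract the case $z=0$ from the case $z=1$. Every term which is independent of one of $X,Y,z$ disappears. With $\bar w=w^1-w^0$, what remains is
\begin{equation}\label{three}
E(\bar v,\sigma\bar v)+\bar X_{i\delta}(\sigma\bar v,\bar w)+\bar X_{i'\delta}(\bar w,\bar v)=0 .
\end{equation}
The vector $\bar v$ vanishes on $P_{i'}$, the vector $\sigma\bar v$ vanishes on $P_i$, and they agree on $D$. Hence \eqref{three} reads
\[
\bar v(\xi)^2=\bar X(\pi_i\bar w-\pi_{i'}\bar w,\ \pi_\delta\bar v).
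\]
This proves the claim on $P_i\cap N$.

Now let $\eta\in P_i\setminus N$. The entry of $m$ at $(\eta,\sigma\eta)$ can be chosen freely. In (S3) with $Y=X$ and $z=0$, its coefficient is $\pm v^X(\eta)^2$. So $v^X(\eta)=0$ for every $X$.

\medskip
\textit{Step 2. If $\bar X(\pi_i\bar v,\,\cdot\,)=0$, then $\bar v$ vanishes on $D\setminus N$.}

Take $I'\subseteq I$ of size $\theta^+$, and a copy $(k,\phi)$ of $\bigcup_{j\in I'}D(a_j)$. Let $\xi\in D\setminus N$, and let $E$ be the elementary skew-symmetric matrix at $(\xi,\phi\xi)$. Extend $(a',c|_D)$ and its image under $\phi$ to a condition $(b,c')$ such that $(b+zE,c')$ forces $v_{k\delta}=w^z$ for $z=0,1$. Again let $D(b)$ contain all the supports.

As $|D(b)|\le\theta$, there is $j\in I'$ such that $P_j$ and $\phi P_j$ miss $D(b)$. Transporting $c$ and the $v^X$ by (F3) changes neither $c|_D$ nor the claim, so we may assume $j=i$. Then $b,a_i,\phi a_i$ have a common extension $m$, and $c\cup\phi c\cup c'$ is a function.

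Thus (S3) holds for the matrix $m+X_{i\delta}+Y_{ik}+zE$ and the vectors $v^X$, $\phi v^Y$, $w^z$. The summation of Step 1 gives
\[
E(\bar v,\phi\bar v)+\bar X_{i\delta}(\phi\bar v,\bar w)+\bar X_{ik}(\bar w,\bar v)=0 .
\]
Here $\pi_i\phi\bar v=\pi_i\bar v$ and $\pi_\delta\phi\bar v=\pi_k\bar v=0$. So
\[
\bar v(\xi)^2=\bar X(\pi_i\bar v,\ \pi_k\bar w-\pi_\delta\bar w),
\]
and the claim follows.

\medskip
\textit{Step 3. Conclusion.}

Let $L(X)$ be the part of $v^X-v^0$ supported on $P_i\cup(D\setminus N)$. Put $f(X)=\pi_iL(X)$ and $g(X)=\pi_\delta L(X)$. Steps 1 and 2, applied to the weight $[X+Y]-[X]-[Y]+[0]$, show that $L$ is linear. Applying Step 2 and then Step 1 to $[X]-[0]$ gives
\begin{equation}\label{kill}
X(f(X),\,\cdot\,)=0\ \Longrightarrow\ L(X)=0 .
\end{equation}

Suppose the proposition is false. Then $v^X-v^0-L(X)$ is supported in $D(a)\cap N$. Since $a_i$ extends $a$ and $\phi_ia$, such a vector is $a_i$-orthogonal to $u^l_i-u^l_\delta=\phi_iu_\delta^l-u_\delta^l$. Write (S2) for the matrices $a_i+X_{i\delta}$ and $a_i$, and subtract. For $\varepsilon=\varepsilon_l$ we get
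\begin{equation}\label{pair}
X(\pi_iv^0+f(X),\varepsilon)+X(\varepsilon,\pi_\delta v^0+g(X))-X(\varepsilon,\varepsilon)+a_i(u_i^l-u^l_\delta,L(X))=0 .
\end{equation}
In particular $X(f(X),\varepsilon)+X(\varepsilon,g(X))$ is additive in $X$, which means that
\[
X(f(Y),\varepsilon)+X(\varepsilon,g(Y))+Y(f(X),\varepsilon)+Y(\varepsilon,g(X))=0
\]
for all $X,Y$. This identity is linear in $\varepsilon$, so it holds for every $\varepsilon\in\F_p^2$.

Let $\ell\neq0$ be a linear form, and take $Y=\ell\otimes\ell$ and $0\ne\varepsilon\in\ker\ell$. As $X$ is arbitrary, $f(Y)\otimes\varepsilon+\varepsilon\otimes g(Y)=0$. Hence $\ell(f(Y))=0$, and $L(Y)=0$ by \eqref{kill}. The forms $\ell\otimes\ell$ span the hyperplane of symmetric forms, so $L$ vanishes on this hyperplane.

It follows that the image of $f$ lies in the kernel of some $\ell\ne0$. Choose $\ell'$ independent of $\ell$. By \eqref{kill}, $L$ also vanishes on the nonsymmetric form $\ell\otimes\ell'$. Therefore $L=0$.

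Now \eqref{pair} says that $\pi_iv^0\otimes\varepsilon_l+\varepsilon_l\otimes\pi_\delta v^0=\varepsilon_l\otimes\varepsilon_l$ for $l=1,2$. So $\pi_iv^0$ and $\pi_\delta v^0$ are multiples of both $\varepsilon_1$ and $\varepsilon_2$. They are then zero, which contradicts the same equation.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{small}]
By Proposition \ref{invariants}, it remains to refute our assumption on $(a_0,c_0)$.

\medskip
\textit{A chain of fans.} Define matrices $a^\nu$ for $\nu\le\theta$, with index sets $D^\nu$. Let $a^0=a_*$, let $a^{\nu+1}$ be the root of a fan over $(a^\nu,D^\nu)$, and take unions at limit steps.

For each $\beta<\theta^{++}$ and $\nu<\theta$, choose an index $i(\beta,\nu)$ in the $\nu$-th fan, so that all the chosen petals are pairwise disjoint and miss $D^\theta$. This can be done recursively, since at each step fewer than $\theta^{++}$ points are to be avoided. Put $X^\beta=\sum_\nu X_{i(\beta,\nu)\delta}$.

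By Lemma \ref{capture}, $a^\theta$ and the matrices $a_{i(\beta,\nu)}$, $\nu<\theta$, have a common extension $m_\beta$ such that every $m_\beta+X^\beta$ captures all the names
\[
v_T,\ h_T\qquad\text{with}\quad T\subseteq\{\delta\}\cup\{i(\beta,\nu):\nu<\theta\}.
\]
Observe that $m_\beta+X^\beta$ extends $a_i+X_{i\delta}$ for each $i=i(\beta,\nu)$.

By the $\Delta$-system lemma we can keep $\theta^+$ values of $\beta$ for which the following holds. We have $D(m_\beta)=\bar D\sqcup Q_\beta$ with the $Q_\beta$ pairwise disjoint, the $m_\beta$ have a common restriction $\bar a$ to $\bar D$, and $Q_\beta$ contains the petals chosen for $\beta$. Let $W$ be the union of these sets $D(m_\beta)$.

\medskip
\textit{The point $e$.} Take a fan over $(\bar a,W)$, and one of its copies $(k,\phi)$. By (F2), some extension $c$ of $c_*\cup\phi c_*$ satisfies the hypothesis of Proposition \ref{new}. So for a suitable $X$ the matrix $b=a_k+X_{k\delta}$, which extends $\bar a$ and $\phi\bar a$, has the following property. The condition $(b,c)$ decides $v_{k\delta}$, and
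\[
v_{k\delta}(e)\ne0\quad\text{for some } e\in D(b)\setminus(\bar D\cup\phi\bar D).
\]
Here $e\notin\phi\bar D$ by (F1). If $n=2$, we extend $(b,c)$ further to decide $h_{k\delta}$, keeping $c$ supported in $D(b)$.

Choose $\beta$ such that $Q_\beta$ and $\phi Q_\beta$ miss $D(b)$. Write $m=m_\beta$ and $i_\nu=i(\beta,\nu)$. The three sets $D(b)$, $D(m)$, $D(\phi m)$ meet pairwise in $\bar D$, $\phi\bar D$ and $D(m)\cap N$. Hence for every $X$ the matrices
\[
b,\qquad m+X^\beta,\qquad\phi m
\]
have a common extension. Also $e\notin D(m)\cup D(\phi m)$.

Call an extension in $\cC$ \textit{harmless} if each added tuple lies in $D(m)^n$ or in $D(\phi m)^n$. No added tuple then contains $e$. Let $T$ consist of indices $i_\nu$ and at most one of $\delta,k$. Then $v_T$ and $h_T$ are captured by $m+X^\beta$ or by $\phi m$. So they can be decided by a harmless extension, and the value of $v_T$ vanishes at $e$.

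\medskip
\textit{The points $d_\nu$.} Fix $\nu<\theta$ and put $i=i_\nu$. The union $c\cup\phi_ic_*$ is a function, since $P_i$ misses $D(b)$. By (F2) we can extend it by tuples from $D(a_i)$, so that its restriction to $D(a_i)$ satisfies the hypothesis of Proposition \ref{new} for the $\nu$-th fan. Call the resulting vectors $v_\nu^X$.

Extend once more, harmlessly, so that together with $\phi m$ the condition forces $v_{ik}=v'_\nu$. We obtain a harmless extension $c_\nu$ of $c$. By Proposition \ref{new} there are a form $X_\nu$ and a point $d_\nu\in D^{\nu+1}\setminus D^\nu$ such that
\[
f_\nu=v_\nu^{X_\nu}-v'_\nu\quad\text{satisfies}\quad f_\nu(d_\nu)\neq0 .
\]
The points $d_\nu$ are distinct. Like $e$, they lie outside $D_*$, and hence outside $\Omega_0$.

\medskip
\textit{The case $n=2$.} Choose $\nu$ with $d_\nu$ outside the finite support of $c$. Let $b'$ extend $b$, $m+X_\nu^\beta$ and $\phi m$. Extend $c_\nu$ harmlessly to $c'$, so that $(b',c')$ decides $h_{i_\nu\delta}$ and $h_{i_\nu k}$. Then $(e,d_\nu)\notin\operatorname{dom}c'$. This contradicts Lemma \ref{seen} for the indices $i_\nu,\delta,k$.

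\medskip
\textit{The case $n=3$.} Now $\theta=\aleph_1$, and we restrict attention to uncountably many $\nu$ with the same form $X_\nu=X$. By Lemma \ref{capture}, there is a common extension $b'$ of $b$, $m+X^\beta$ and $\phi m$ which captures all the names $h_{i_\nu k\delta}$. Extend each $c_\nu$ to $c'_\nu$, so that $(b',c'_\nu)$ decides $h_{i_\nu k\delta}$.

Let $S_\nu$ be the union of the supports of $c'_\nu$ and $f_\nu$. It is finite and contains $d_\nu$. By the $\Delta$-system lemma there are $\nu\neq\nu'$ such that $c'_\nu$ and $c'_{\nu'}$ are compatible, $d_\nu\notin S_{\nu'}$, and $d_{\nu'}\notin S_\nu$. Then $f_\nu-f_{\nu'}$ is nonzero at $d_\nu$ and at $d_{\nu'}$, and the triple $(e,d_\nu,d_{\nu'})$ is not in the domain of $c'_\nu\cup c'_{\nu'}$.

Extend this union harmlessly to $c'$, so that $(b',c')$ decides the three remaining names $v_{i_\nu i_{\nu'}}$, $h_{i_\nu i_{\nu'}\delta}$ and $h_{i_\nu i_{\nu'}k}$. We still have $(e,d_\nu,d_{\nu'})\notin\operatorname{dom}c'$. This contradicts Lemma \ref{seen} for the indices $i_\nu,i_{\nu'},\delta,k$.
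\end{proof}

\section*{The number of Demushkin absolute Galois groups}

Hall \cite{Ha}, and later Bar-On and Nikolov \cite{BN}, counted bilinear forms by means of instability. The same idea counts Galois groups, once we use the version of Shelah's theorem for reducts \cite[Chapter VIII]{Sh}. It states that if $T\subseteq T_1$ are countable complete theories, $T$ is unstable and $\mu>\aleph_0$, then there are $2^\mu$ pairwise nonisomorphic models of $T$ of size $\mu$ which are reducts of models of $T_1$.

\begin{proof}[Proof of Theorem \ref{count}]
By \cite{MW91,BN} there is a field $F_0$ of characteristic $0$ whose absolute Galois group is a Demushkin pro-$p$ group of infinite rank with invariant $q$. The degrees of irreducible polynomials, the presence of roots of unity, and the isomorphism of two symbol algebras are all first order notions. By the Merkurjev--Suslin theorem, every field $F$ elementarily equivalent to $F_0$ therefore has a Demushkin pro-$p$ absolute Galois group of infinite rank. Its character is the cyclotomic one, so $q(G_F)=q$. In particular we may assume that $F_0$ is countable.

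Let $T$ be the theory of the space $V=F_0^\times/F_0^{\times p}$ with its cup product. It is unstable, because $V$ contains arbitrarily long sequences $u_i,w_i$ with $u_i\cup w_j\neq0$ exactly when $i<j$. Transport the field structure of $F_0$ to $V$ along a bijection, and add the projection $F_0^\times\to V$. Let $T_1$ be the theory of this expansion.

A model of $T_1$ of size $\mu$ gives a field $F\equiv F_0$, and its reduct is the cup product form of $G_F$, of dimension $\mu$. A Demushkin group determines this form up to one of $p-1$ scalars. So Shelah's theorem gives $2^\mu$ nonisomorphic groups $G_F$.
\end{proof}

Our counterexamples use the genericity of $\alpha$ and $\gamma$ in an essential way, and they all have rank at most $2^{\aleph_0}$. This leaves the following problem.

\begin{question}
Does ZFC, or ZFC together with GCH, prove that for odd $p$ there is a non-realizable Demushkin pro-$p$ group $G$ of uncountable rank with $s(G)=0$? Can such a group consistently have rank $\aleph_2$?
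\end{question}

\end{document}
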